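\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Engulfing, Property $\tau$ and the right-angled dodecahedron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\HH}{{\bf H}^3}
\newcommand{\RR}{{\bf R}}
\newcommand{\ZZ}{{\bf Z}}
\newcommand{\pf}{\noindent{\bf Proof:}~}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\maketitle

\section{Introduction}

We first fix the form of Property $\tau$ that will be used. Let $\Gamma$ be a
group and $S$ a finite symmetric generating set. Given a subgroup $H$ and a
finite set of cosets $A\subset H\backslash\Gamma$, write
$$\partial A=\{(x,s)\in A\times S : xs\notin A\}$$
for the set of edges leaving $A$ in the Schreier graph. Then $\Gamma$ has
{\em Property $\tau$} if there is an $\epsilon>0$ such that
$|\partial A|\geq\epsilon|A|$ whenever $K<\Gamma$ has finite index and
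$A\subset K\backslash\Gamma$ contains at most half of the cosets. Lubotzky and
Sarnak conjectured that this property fails for the fundamental group of every
hyperbolic manifold of finite volume.

One more term is needed. A subgroup is {\em engulfed} in $\Gamma$ if some
proper subgroup of finite index contains it. The purpose of this note is to give
an elementary proof of the following theorem of Lackenby, Long and Reid
\cite[Theorem 1.2]{LLR}.

\begin{theorem}
\label{main}
Let $\Gamma$ be the fundamental group of a closed orientable hyperbolic
$3$-manifold $M$. If all geometrically finite subgroups of infinite index are
engulfed in $\Gamma$, then $\Gamma$ does not have Property $\tau$.
\end{theorem}

A group is {\em LERF} if each finitely generated subgroup is an intersection of
subgroups of finite index, so the theorem includes the next statement.

\begin{corollary}
The fundamental group of a closed orientable hyperbolic $3$-manifold cannot both
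be LERF and have Property $\tau$.
\end{corollary}

The argument of \cite{LLR} is brief, but it draws on several substantial
theories. It needs Schottky groups whose limit sets have Hausdorff dimension
close to $2$, and these come from degenerate groups on the boundary of Schottky
space \cite{Gr,Mc}. Bowen's theorems \cite{Bo1} move such groups into $\Gamma$
while controlling the dimension, and Sullivan's formula \cite{Su} converts
dimension into spectrum. The Tameness Theorem, Long's theorem on engulfing
\cite{Lo} and the spectral description of Property $\tau$ then finish the proof.
Today one could instead start from the surface subgroups of Kahn and Markovic
\cite{KM}, or quote Agol's theorem \cite{Ag2}, which gives the conclusion with no
hypothesis at all. Both of these are deeper still.

We assume none of those results. The main simplification is that the free groups
can be written down. The right-angled dodecahedral orbifold is covered by
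$\RR^3$, with cone angle $\pi$ along a periodic family of lines, and in this cover
the box $[0,n]^3$ is hyperbolically convex and has virtually free fundamental
group. The only estimate needed is that at most $6n^2$ of its $n^3$ cubes touch
the boundary. This count survives a perturbation into $\Gamma$, so Hausdorff
dimension and the Laplacian never appear. A single application of Klein
combination then replaces both tameness and Long's theorem. Everything that we
quote is textbook hyperbolic geometry.

Several of the ideas are borrowed. The plan of moving a large free group into
$\Gamma$ is that of \cite{LLR}. Proposition \ref{perturb} is Bowen's construction
\cite{Bo1}, which we prove in full in the weak form that we need. The description
of the dodecahedron as a cube with bisected faces, and the product structure in
Proposition \ref{box}, come from Thurston's example of a virtually fibred
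reflection orbifold (see \cite[Chapter 13]{Th} and the introduction to
\cite{Ag1}). Convex unions of right-angled tiles were used to study subgroups in
\cite{Sc} and \cite{ALR}. The last step adapts the ping-pong arguments of
Margulis and Soifer \cite{MS} and of Long \cite{Lo}. What we add is the use of the
boxes, together with the counting that leads directly from them to the theorem.

\section{Two preparatory propositions}

Throughout, $G$ is the group of orientation-preserving isometries of $\HH$, and
$\Gamma<G$ is the covering group of $M$.

Recall the basic facts about a compact right-angled polyhedron $D$ in $\HH$ or
$\RR^3$ (see \cite{Ra}). The reflections in its faces generate a discrete group.
The defining relations say that each generator has order two and that
reflections in adjacent faces commute. The translates of $D$ tile the space and
are permuted freely. Every orbit meets $D$ exactly once, and the stabiliser of
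$x\in D$ is generated by the reflections in the faces containing $x$.

From now on $D\subset\HH$ is the regular right-angled dodecahedron, $W$ is its
reflection group, and a {\em tile} is a $W$-translate of $D$.

\begin{proposition}
\label{box}
For every $n\geq1$ there are a convex union of tiles $C\subset\HH$ and a finitely
generated free group $F<W\cap G$ preserving $C$, with the following property. The
tiles of $C$ fall into finitely many $F$-orbits, and the proportion of these
orbits whose tiles meet $\partial C$ is at most $6/n$.
\end{proposition}

\pf Reading indices modulo $3$, put
$$L_i=\{(t_1,t_2,t_3)\in\RR^3 : t_{i+1}\in\ZZ,\ t_{i+2}\in\ZZ+\tfrac12\}.$$
Thus $L_i$ is a union of lines parallel to the $i$th axis, and $L_1,L_2,L_3$ are
disjoint closed sets. Their union $L$ is invariant under the reflection group $E$
of the cube $Q=[0,1]^3$. It meets $Q$ in six segments, one bisecting each face.
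The twelve half-faces are pentagons, once the midpoints of the edges of $Q$ are
counted as vertices, and they fit together as the faces of a dodecahedron. Choose
a homeomorphism $p:D\to Q$ taking faces to half-faces.

Send the reflection in each face of $D$ to the reflection in the face of $Q$
containing its image. Adjacent pentagons go into equal or perpendicular faces, so
this defines a surjection $\theta:W\to E$. Its kernel $W_0$ lies in $G$. For
$x\in D$, the stabiliser of $x$ in $W$ is mapped onto the stabiliser of $p(x)$ in
$E$. The kernel of this last map is trivial unless $p(x)\in L$, in which case it is
generated by the half-turn about the edge of $D$ that is mapped into $L$ and
contains $x$. Hence the formula $p(wx)=\theta(w)p(x)$ extends $p$ to $\HH$, and
identifies the orbifold $\HH/W_0$ with $\RR^3$, with cone angle $\pi$ along $L$.

We claim that $W_0$ is virtually free. Take a smooth partition of unity
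$\xi_1,\xi_2,\xi_3$ on $\RR^3$ with $\xi_i=1$ on $L_i$. The vector field
$(\xi_1,\xi_2,\xi_3)$ is bounded and tangent to $L$, and its flow increases
$t_1+t_2+t_3$ at unit speed. This flow therefore gives a diffeomorphism of pairs
$$(\RR^3,L)\cong(\Pi,\Pi\cap L)\times\RR,$$
where $\Pi$ is the plane $t_1+t_2+t_3=0$. So $W_0$ is the orbifold fundamental
group of a plane with a discrete set of cone points of order two, which is a free
product of groups of order two. Map each factor onto $\ZZ/2\ZZ$. By Kurosh's
theorem the kernel $W_1$ is free, proving the claim.

Now let $C$ be the closure of a component of $p^{-1}((0,n)^3)$. The preimage of a
plane $\{t_i=k\}$, $k\in\ZZ$, is a union of mirrors of $W$. Indeed, each of its
points lies on a pentagon that $p$ maps into the plane, and by equivariance the
whole mirror through that pentagon is mapped into the plane. So $C$ is the
closure of a complementary region of a family of mirrors, and is therefore a
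convex union of tiles.

Passing from cube to adjacent cube, we see that each of the $n^3$ unit cubes of
$[0,n]^3$ is the image of a tile of $C$. Two tiles of $C$ with the same image
differ by an element of $W_0$, and this element preserves $C$ because $W_0$
permutes the components of $p^{-1}((0,n)^3)$. Thus the stabiliser of $C$ in $W_0$
has exactly $n^3$ orbits of tiles in $C$. Since $p(\partial C)$ lies in the
boundary of the box, at most $6n^2$ of these orbits meet $\partial C$.

Let $F$ be the stabiliser of $C$ in $W_1$. As $W$ permutes the tiles freely,
passing to a subgroup of finite index does not alter the proportion. Finally, $F$
is finitely generated because it acts properly and cocompactly on the convex set
$C$.\qed

\medskip
The second proposition moves such a group into $\Gamma$, at the cost of a finite
index and a bounded local error.

\begin{proposition}
\label{perturb}
Let $F<G$ be a discrete, finitely generated free group acting cocompactly on a
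closed set $C\subset\HH$, and let $R>0$. Then there are a subgroup $F'<F$ of
finite index, a homomorphism $\rho:F'\to\Gamma$ and a map $\Phi:C\to\HH$, not
necessarily continuous, such that
\begin{enumerate}
\item[(i)] $\Phi(fx)=\rho(f)\Phi(x)$ for all $f\in F'$ and $x\in C$;
\item[(ii)] for each $x\in C$ there is a $g_x\in G$ such that
$d(\Phi(y),g_xy)\leq1$ for all $y\in C$ with $d(x,y)\leq R$.
\end{enumerate}
\end{proposition}

\pf Fix a basis of $F$, and let $U$ be a small symmetric open neighbourhood of
the identity in $G$. The compact space $\Gamma\backslash G$ carries a probability
measure $\mu$ invariant under right multiplication. Partition it into finitely
many Borel sets $Y_i$, each contained in a set of the form $y_iU$. For each basis
element $a$, the numbers $m_i=\mu(Y_i)$ and $m^a_{ij}=\mu(Y_ia\cap Y_j)$ satisfy
$$\sum_j m^a_{ij}=m_i=\sum_j m^a_{ji}.$$
Rational points are dense in a rational subspace, so these finitely many
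equations also have a solution in non-negative integers with the same zero
entries. Replace $m_i$ and $m^a_{ij}$ by such a solution.

Let $Z$ be the disjoint union of sets $Z_i$ of size $m_i$, and write $y_z=y_i$ for
$z\in Z_i$. By the equations, for each $a$ there is a permutation $z\mapsto za$ of
$Z$ that takes exactly $m^a_{ij}$ elements of $Z_i$ into $Z_j$. If $z\in Z_i$ and
$za\in Z_j$, then $y_iUa$ meets $y_jU$. Hence $y_{za}=y_z\,c(z,a)$ for some
$c(z,a)\in UaU$. Because $F$ is free, these choices extend to a right action of
$F$ on $Z$ and a function $c:Z\times F\to G$ with
$$c(z,ff')=c(z,f)\,c(zf,f'),\qquad y_{zf}=y_z\,c(z,f).$$

Let $X\subset C$ be a bounded set containing one point of each $F$-orbit. Only
finitely many $w\in F$ satisfy $d(X,wX)\leq R$. For each of them, $c(z,w)$ is
obtained from the reduced word $w$ by replacing every letter $a^{\pm1}$ with an
element of $Ua^{\pm1}U$. So if $U$ was chosen small enough, then for all these $w$
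\begin{equation}
\label{close}
d(c(z,w)x,\,wx)\leq1\qquad(z\in Z,\ x\in X).
\end{equation}

Now fix $z\in Z$, let $F'$ be its stabiliser, and write $y_z=\Gamma g$. The group
$F$ is discrete and torsion-free, so it acts freely on $C$, and we may define
$$\rho(f)=g\,c(z,f)\,g^{-1}\quad(f\in F'),\qquad
\Phi(fx)=g\,c(z,f)\,x\quad(f\in F,\ x\in X).$$
The two identities for $c$ show that $\rho$ is a homomorphism into $\Gamma$ and
that (i) holds. A point of $C$ within distance $R$ of $fX$ has the form $y=fwx$,
with $x\in X$ and $w$ as in (\ref{close}). Then $\Phi(y)=g\,c(z,f)\,c(zf,w)\,x$ is
within distance $1$ of $g\,c(z,f)\,wx=g\,c(z,f)f^{-1}y$. So the isometry
$g\,c(z,f)f^{-1}$ satisfies (ii) at every point of $fX$.\qed

\section{Proof of Theorem \ref{main}}

A finitely generated subgroup of $G$ is {\em convex cocompact} if its orbit maps
to $\HH$ are quasi-isometric embeddings. Such a group is {\em geometrically
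finite}: it has a finite-sided convex fundamental polyhedron. We also use three
classical facts; see \cite[Chapter 3]{CDP} for the first and \cite{Ma,Ra} for the
others.

\begin{enumerate}
\item[(a)] {\em Local quasi-geodesics are quasi-geodesics.} There are universal
constants $R_0,\lambda\geq1$ with the following property. If a map from an
interval to $\HH$ changes each distance $t\leq R_0$ by at most $2$, then it takes
any two points at distance $t$ to points at distance between $t/\lambda-\lambda$
and $\lambda t+\lambda$.

\item[(b)] In a cocompact lattice of $G$, the pairs (repelling point, attracting
point) of loxodromic elements are dense in $S^2_\infty\times S^2_\infty$.

\item[(c)] {\em Klein combination.} Let $P$ be a convex fundamental polyhedron
for a discrete group $H<G$. Let $B_1^\pm,\dots,B_m^\pm$ be open half-spaces whose
closures lie in the interior of $P$ and are pairwise disjoint, also at infinity.
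Suppose that $g_i\in G$ maps $\HH\setminus B_i^-$ onto the closure of $B_i^+$. Then
$\langle H,g_1,\dots,g_m\rangle$ is the free product of $H$ with a free group of
rank $m$, and has fundamental polyhedron $P\setminus\bigcup B_i^\pm$.
\end{enumerate}

\subsection{}
We first transfer the count of Proposition \ref{box} to a Schreier graph of
$\Gamma$. No hypothesis on $\Gamma$ is needed for this.

\begin{proposition}
\label{folner}
For every $\epsilon>0$ there are a free, convex cocompact subgroup $H<\Gamma$ and
a finite set $A\subset H\backslash\Gamma$ with $|\partial A|<\epsilon|A|$.
\end{proposition}

\pf Fix $o\in\HH$. Let $r\geq1$ be an upper bound for the diameters of $D$ and
$M$ and for the distances $d(o,so)$, $s\in S$. Choose $b$ so that a ball of radius
$\lambda(2r+\lambda)$ contains at most $b$ centres of tiles, and a ball of radius
$7r$ contains at most $b$ points of $\Gamma o$. These constants are fixed before
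$n$ is chosen.

Take $C$ and $F$ from Proposition \ref{box}, and apply Proposition \ref{perturb}
with $R=\max\{R_0,4r\}$. By (ii), $\Phi$ changes each distance $t\leq R$ by at most
$2$. Since $C$ is convex, we may apply (a) along its geodesics to get
\begin{equation}
\label{qi}
d(x,y)/\lambda-\lambda\ \leq\ d(\Phi(x),\Phi(y))\ \leq\ \lambda\,d(x,y)+\lambda
\qquad(x,y\in C).
\end{equation}
The torsion-free group $F'$ acts properly and cocompactly on $C$. So (i) and
(\ref{qi}) show that $\rho$ is injective and that $H=\rho(F')$ is free and convex
cocompact. Put
$$A=\{H\gamma : d(\gamma o,\Phi(x))\leq r \hbox{ for some } x\in C\}.$$
By (i), the condition does not depend on the representative $\gamma$. Let
$v_1,\dots,v_N$ be the centres of tiles representing the $F'$-orbits of tiles of
$C$. At most $6N/n$ of these tiles meet $\partial C$. Every coset in $A$ has a
representative $\gamma$ with $\gamma o$ within $2r+2$ of some $\Phi(v_i)$, so $A$ is
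finite.

To bound $|A|$ from below, choose $\gamma_i\in\Gamma$ with
$d(\gamma_io,\Phi(v_i))\leq r$, so that $H\gamma_i\in A$. If $H\gamma_j=H\gamma_i$,
then $d(\Phi(v_i),\Phi(fv_j))\leq2r$ for some $f\in F'$, and (\ref{qi}) gives
$d(v_i,fv_j)\leq\lambda(2r+\lambda)$. For a given $i$ this can happen for at most
$b$ values of $j$. Hence $|A|\geq N/b$.

To bound $|\partial A|$ from above, let $(H\gamma,s)\in\partial A$, and choose
$x\in C$ with $d(\gamma o,\Phi(x))\leq r$. The point $y=g_x^{-1}\gamma so$ satisfies
$$d(x,y)=d(g_xx,\gamma so)\leq 2r+1\leq R.$$
If $y$ were in $C$, then (ii) would give $d(\Phi(y),\gamma so)\leq1$, and
$H\gamma s$ would belong to $A$. So the segment $[x,y]$ meets $\partial C$.
Consequently some tile of $C$ meeting $\partial C$ has its centre $v$ within
$3r+1\leq R$ of $x$, and then
$$d(\gamma o,\Phi(v))\leq r+(3r+1)+2\leq7r.$$
After changing the representative $\gamma$, we may take $v$ to be one of the $v_i$.
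There are at most $6N/n$ choices for $v$, then at most $b$ for $\gamma$, and $|S|$
for $s$. Therefore
$$|\partial A|\leq\frac{6b|S|N}{n}\leq\frac{6b^2|S|}{n}\,|A|,$$
and it suffices to take $n>6b^2|S|/\epsilon$.\qed

\subsection{}
\noindent{\bf Proof of Theorem \ref{main}:}~Suppose that $\Gamma$ has Property
$\tau$ with constant $\epsilon$, and take $H$ and $A$ from Proposition
\ref{folner}. We will enlarge $H$ to a geometrically finite subgroup of infinite
index that is not engulfed.

First, every finite index subgroup $K$ containing $H$ has index less than $2|A|$.
Suppose not. For $x\in K\backslash\Gamma$, let $u(x)$ be the number of elements of
$A$ that project to $x$. Each set $A_j=\{x:u(x)\geq j\}$, $j\geq1$, then contains at
most half of the cosets of $K$. Multiplication by $s$ carries the fibre over $x$
bijectively to the fibre over $xs$, so it takes at least $u(x)-u(xs)$ elements of
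that fibre out of $A$. Hence
$$\epsilon|A|=\epsilon\sum_j|A_j|\leq\sum_j|\partial A_j|
=\sum_{x,s}\max\{u(x)-u(xs),0\}\leq|\partial A|,$$
contrary to the choice of $A$. We may therefore fix a subgroup $K$ containing $H$
whose index is finite and as large as possible. Every finite index subgroup $K'$
containing $H$ then contains $K$, since otherwise $K\cap K'$ would have larger
index.

Finite covers of $M$ are closed aspherical $3$-manifolds, so free subgroups of
$\Gamma$ have infinite index. Thus a finite-sided convex fundamental polyhedron
$P$ for $H$ has infinite volume, and so contains a half-space. Write
$S=\{s_1,\dots,s_m\}$ and choose half-spaces $B_1^\pm,\dots,B_m^\pm$ in $P$ as in
(c). By (b), $K$ contains a loxodromic element whose repelling and attracting
points lie in the open discs at infinity of $s_iB_i^-$ and $B_i^+$ respectively.
If $k_i$ is a high enough power of this element, then $g_i=k_is_i$ maps
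$\HH\setminus B_i^-$ into $B_i^+$. Shrink $B_i^+$ to the interior of this image. By
(c), the group
$$J=\langle H,g_1,\dots,g_m\rangle<\Gamma$$
is free, hence of infinite index, and it has a finite-sided convex fundamental
polyhedron.

Any finite index subgroup containing $J$ contains $H$, and therefore $K$. It thus
contains every $s_i=k_i^{-1}g_i$, and equals $\Gamma$. So $J$ is not engulfed,
contradicting the hypothesis.\qed

\section{Closing comments}

\noindent{\bf 1.}~The engulfing hypothesis was applied just once, to the free
group $J$. Proposition \ref{folner}, which is unconditional, is the Schreier graph
form of \cite[Theorem 1.6]{LLR}, the statement that $M$ has covers, possibly
infinite, with arbitrarily small Cheeger constant.

\medskip
\noindent{\bf 2.}~The dimension matters only in Proposition \ref{box}. One should
not expect a similar construction in every dimension: Bowen \cite{Bo2} has shown
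that, for even $d\geq4$, the quotients of ${\bf H}^d$ by discrete free groups have
Cheeger constants bounded away from zero.

\end{document}
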